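# A one-inequality proof that oblivious least-squares pricing converges to Nash

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zeevi showed that sellers who fit demand by least squares, ignore their rivals and explore persistently converge to the Nash prices when a gain parameter $\rho$ is below $1$. We give a short proof of the full theorem. The normal equations show that the next pricing error is at most $\rho$ times the average past error, plus a martingale term. Convergence follows by taking a limsup, and the regret bounds follow by induction. A separate extension proves their all-oblivious, all-informed and mixed-market theorems together, with weaker hypotheses and better rates. In particular, the all-oblivious learning regret is $O(\log T)$ for every $\rho<1$.

## 1. The theorem and its background

We write $|\cdot|$ for the Euclidean or spectral norm, and $\|\cdot\|_\infty$, $\|\cdot\|_1$ for the largest absolute row and column sums of a matrix. Time averages are
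$$\langle y\rangle_n=\frac1n\sum_{m\le n}y_m .$$
The letters $C,c$ denote positive constants that do not depend on time and may change from line to line.

### The model

The model is that of Wu and Zeevi [WZ]. In period $n$, each of $N$ sellers posts a price $p_{n,i}$ and observes the demand
$$d_{n,i}=\alpha_i+\beta_ip_{n,i}+(Gp_n)_i+\varepsilon_{n,i}.$$
Here $\alpha_i>0>\beta_i$. The matrix $G=(\gamma_{ij})$ has zero diagonal, positive off-diagonal entries, and $\sum_j\gamma_{ij}<|\beta_i|$.

Expected revenue is $R_i(p)=p_i(\alpha_i+\beta_ip_i+(Gp)_i)$. Put $B=\operatorname{diag}(1/(2|\beta_i|))\,G$, so that $\|B\|_\infty<1/2$. There is a unique Nash price vector $p^*$, and the vector of best responses to $p$ is $p^*+B(p-p^*)$.

An *oblivious* seller regresses its demands up to time $n$ on $x_{m,i}=(1,p_{m,i})^\top$ and obtains a least-squares estimate $\tilde\theta_{n,i}$. It then sets
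$$\hat\theta_{n,i}=\pi_i\tilde\theta_{n,i},\qquad \tilde p_{n+1,i}=\phi(\hat\theta_{n,i}),\qquad p_{n+1,i}=\tilde p_{n+1,i}+z_{n+1,i}.$$
Here $\phi(a,b)=-a/(2b)$, and $\pi_i$ is Euclidean projection onto a compact convex set $\Theta_i\subset\{b<0\}$. The target parameter
$$\theta_i^*=(\alpha_i+(Gp^*)_i,\ \beta_i)$$
is assumed to lie in the interior of $\Theta_i$. It satisfies $\phi(\theta_i^*)=p_i^*$.

Let $\mathcal F_n$ be the history of prices and demands, and let $E_n=E[\,\cdot\mid\mathcal F_n]$. Prices, shocks $\varepsilon_n$ and perturbations $z_n$ are uniformly bounded. The shock $\varepsilon_n$ is centred and independent of $(\mathcal F_{n-1},p_n)$. The vector $z_n$ is independent of $\mathcal F_{n-1}$ and has independent centred coordinates with variances $\nu_{n,i}^2$. For oblivious sellers, $\nu_{n,i}^2=\nu_i^2>0$.

These rules start after $n_0$ warm-up periods with arbitrary prices. During the warm-up we put $\tilde p_n=p_n$ and $z_n=0$.

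### Performance measures

Let $q_n=\tilde p_n-p^*$. Since $R_i$ is quadratic in $p_i$, seller $i$'s regret against the per-period best response is
$$\Delta_i(T)=|\beta_i|\sum_{n\le T}E\big[((I-B)(q_n+z_n))_i^2\big].$$
The cross terms have mean zero, so $\Delta_i=\Delta_i^{\rm le}+\Delta_i^{\rm ex}$, where
$$
\begin{aligned}
\Delta_i^{\rm le}(T)&=|\beta_i|\sum_{n\le T}E\big[((I-B)q_n)_i^2\big]\le C\sum_{n\le T}E|q_n|^2,\\
\Delta_i^{\rm ex}(T)&=|\beta_i|\sum_{n\le T}\Big(\nu_{n,i}^2+\sum_jB_{ij}^2\nu_{n,j}^2\Big).
\end{aligned}\tag{1}
$$
Their sums over $i$ are the learning regret $\mathrm{RegLe}(T)$ and the exploration tax $\mathrm{RegEx}(T)$. The surplus capture is
$$S_i=\liminf_n\frac{\langle p_id_i\rangle_n-\Pi_i^{NE}}{\Pi_i^C-\Pi_i^{NE}},$$
where $\Pi_i^{NE}=R_i(p^*)$ and the collusive revenue $\Pi_i^C$ is assumed to exceed it.

### The main theorem

Let $L$ be the Lipschitz constant of $\phi$ on $\bigcup_i\Theta_i$. Let $C_x,C_M>0$ satisfy
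$$|x_{n,i}|\le C_x,\qquad E_{n-1}[x_{n,i}x_{n,i}^\top]\succeq C_MI\qquad(n>n_0).$$
Put $\bar\gamma=\frac12(\|G\|_\infty+\|G\|_1)$, so that $|G|\le\sqrt{\|G\|_\infty\|G\|_1}\le\bar\gamma$.

**Theorem 1** (global convergence to the competitive outcome). *Suppose that all sellers are oblivious and $\rho:=\bar\gamma LC_x/C_M<1$. Then for every $i$:*

1. *$\hat\theta_{n,i}\to\theta_i^*$ and $\tilde p_{n,i}\to p_i^*$ almost surely.*
2. *$\mathrm{RegLe}(T)$ is $O(\log T)$ if $\rho\le\frac12$ and $O(T^{2\rho-1})$ if $\rho>\frac12$. Both $\mathrm{RegEx}(T)$ and $\Delta_i(T)$ are $\Theta(T)$.*
3. *$S_i=-|\beta_i|\nu_i^2/(\Pi_i^C-\Pi_i^{NE})<0$ almost surely.*

This is Theorem 5 of [WZ], except that their bound at $\rho=\frac12$ is $O(\log^2T)$.

### Previous work

To my knowledge, the only previous proof is the one in [WZ]. It writes least squares recursively and expands a randomly weighted Lyapunov function using the Sherman–Morrison formula. It controls the design matrix by an $\varepsilon$-net lemma, applies the Robbins–Siegmund theorem in three cases, and solves the resulting recursion with Gamma-function ratios. Two further Lyapunov arguments treat all-informed and mixed markets (their Theorems 6 and 7).

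Related work studies oblivious pricing without exploration [CHK], with an initial exploration phase [BFW], and with batched local experiments [LW]. Convergence results for symmetric linear markets are also due to Lin et al. (2025) and Yang et al. (2026). I know these last two papers only through the accounts in [WZ, BFW, LW].

### What is new

Section 2 derives Theorem 1 from the single inequality
$$|q_{n+1}|\le\lambda\langle|q|\rangle_n+\text{noise},\qquad\lambda<\rho .$$
It uses none of the tools just listed and no lemma of [WZ]. Its only probabilistic input is the Azuma–Hoeffding inequality. From [WZ] we keep the target $\theta_i^*$, the use of conditional independence between sellers, and the elementary regret and revenue computations.

The key observation is that the projection absorbs the fluctuations of the design matrix, so that matrix never has to be inverted. Our inequality therefore holds for every $n\ge n_0$, and we may take expectations in it directly. The drift inequality in [WZ] is established only from a random time onward.

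Section 3 proves a stronger theorem covering all three market compositions. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $Y_n=O_*(a_n)$ if $\|Y_n\|_{L^r}=O(a_n)$ for every finite $r\ge1$. If $Y_n=O_*(n^{-s})$ with $s>0$, then $Y_n\to0$ almost surely, because $\sum_nE|Y_n|^r<\infty$ for $r>1/s$.

For scalar martingale differences bounded by $b$, the Azuma–Hoeffding inequality states that $P(|\langle Y\rangle_n|\ge t)\le2e^{-nt^2/(2b^2)}$. Applying it entrywise gives
$$\langle Y\rangle_n=O_*(n^{-1/2})\quad\text{if $(Y_m)$ is bounded and adapted, and $E_{m-1}Y_m=0$ for $m>n_0$.}\tag{2}$$
The warm-up contributes $O(1/n)$ to any bounded average, and we absorb it into such error terms.

We also need an averaged form of Chung's lemma [C]. In this section it is used only with $\ell_n=1$.

**Lemma 2.** *Let $0<s<1$ and $0\le\lambda<1-s$. Let $a_n=n^{-s}\ell_n$ with $\ell_n$ positive and nondecreasing. If nonnegative numbers $u_n$ satisfy $u_{n+1}\le\lambda\langle u\rangle_n+Ca_n$ for all large $n$, then $u_n=O(a_n)$.*

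*Proof.* We have $\langle a\rangle_n\le a_n/(1-s)$ and $a_n\le(1+1/n)a_{n+1}$. So there are $\lambda'<1$ and $n_1$ such that, for $n\ge n_1$, the hypothesis holds and $\lambda\langle a\rangle_n\le\lambda'a_{n+1}$. Choose $Q\ge2C/(1-\lambda')$ with $u_m\le Qa_m$ for $m\le n_1$. By induction, $u_{n+1}\le(\lambda'Q+2C)a_{n+1}\le Qa_{n+1}$. ∎

**Step 1: the normal equations.** Fix a seller $i$ and drop its index. Its demand is
$$d_m=x_m^\top\theta^*+g_m+w_m,\qquad g_m=(Gq_m)_i,\qquad w_m=(Gz_m)_i+\varepsilon_{m,i}.$$
Put $\tilde x_m=(1,\tilde p_{m,i})^\top$. For $m>n_0$, the term $g_m$ is $\mathcal F_{m-1}$-measurable and $E_{m-1}x_m=\tilde x_m$. Also $E_{m-1}[x_mw_m]=0$, because $w_m$ does not involve $z_{m,i}$. With $H_n=\langle xx^\top\rangle_n$, the normal equations and (2) give
$$H_n(\tilde\theta_n-\theta^*)=\langle x(g+w)\rangle_n=\langle\tilde xg\rangle_n+O_*(n^{-1/2}).\tag{3}$$
Let $A_n$ be the average of $E_{m-1}[x_mx_m^\top]$ over $m\le n$, with $C_MI$ substituted for the warm-up terms. By (2),
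$$H_n=A_n+U_n,\qquad A_n\succeq C_MI,\qquad U_n=O_*(n^{-1/2}).\tag{4}$$

**Step 2: the projection.** Let $\theta\in\mathbb R^2$ and $e=\tilde\theta_n-\theta$. By (4),
$$C_M|e|\le|A_ne|\le|H_ne|+|U_n||e|.$$
Projection is nonexpansive, so $|\hat\theta_n-\pi\theta|=t|e|$ for some $t\in[0,1]$. Moreover $t|e|\le D:=\operatorname{diam}\Theta$. Multiplying by $t$ gives, on every sample path,
$$C_M|\hat\theta_n-\pi\theta|\le|H_n(\tilde\theta_n-\theta)|+D|U_n|.\tag{5}$$

**Step 3: the contraction.** Put $c_x=(C_x^2-\min_j\nu_j^2)^{1/2}<C_x$. For $m>n_0$ we have $|\tilde x_m|^2=E_{m-1}|x_m|^2-\nu_i^2\le c_x^2$. Taking $\theta=\theta^*$ in (5) and using (3), we get
$$C_M|\hat\theta_{n,i}-\theta_i^*|\le c_x\langle|(Gq)_i|\rangle_n+O_*(n^{-1/2}).$$
Take the Euclidean norm over $i$, and use the triangle inequality and $|Gq_m|\le\bar\gamma|q_m|$. With $\lambda=\rho c_x/C_x<\rho$, this gives for all $n\ge n_0$
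$$\boxed{\;|q_{n+1}|\le L\Big(\sum_i|\hat\theta_{n,i}-\theta_i^*|^2\Big)^{1/2}\le\lambda\langle|q|\rangle_n+O_*(n^{-1/2}).\;}\tag{6}$$

**Part 1.** Prices are bounded, so $\Lambda=\limsup|q_n|$ is finite. By (6), $\Lambda\le\lambda\Lambda$ almost surely, and hence $\Lambda=0$. The right side of (6) then tends to $0$, so $\hat\theta_{n,i}\to\theta_i^*$.

**Part 2.** Put $u_n=\|q_n\|_{L^2}$ and $s=\min\{\frac12,1-\rho\}$. By (6) and Minkowski's inequality,
$$u_{n+1}\le\lambda\langle u\rangle_n+Cn^{-s}.$$
Since $\lambda<\rho\le1-s$, Lemma 2 gives $E|q_n|^2=O(n^{-2s})$. Summing in (1) gives the bounds on $\mathrm{RegLe}$. The variances are constant and positive, so (1) also gives $\Delta_i^{\rm ex}(T)=\Theta(T)$. Hence $\mathrm{RegEx}(T)$ and $\Delta_i(T)$ are $\Theta(T)$.

**Part 3.** The perturbations are independent and centred, so
$$E_{n-1}[p_{n,i}d_{n,i}]=R_i(\tilde p_n)-|\beta_i|\nu_{n,i}^2\qquad(n>n_0).\tag{7}$$
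By Part 1, this tends to $\Pi_i^{NE}-|\beta_i|\nu_i^2$ almost surely. By (2), $\langle p_id_i\rangle_n$ has the same limit. This proves Theorem 1. ∎

## 3. All market compositions, with better rates

An *informed* seller regresses its demand on $(1,p_m)\in\mathbb R^{N+1}$. It projects the estimate onto a compact convex set $\Theta_i$ on which the own-price slope is negative and whose interior contains the true parameter $\theta_i^*$. Its greedy price $\tilde p_{n+1,i}$ is the best response to $\langle p\rangle_n$ under the fitted model. This price is Lipschitz in the parameter, with a constant $L^{\rm in}$ that is uniform over rivals' prices.

As in [WZ], let $\nu_{n,i}^2=c_in^{-\eta_i}$ with $c_i>0$. Here $\eta_i=0$ for oblivious sellers and $0<\eta_i<1$ for informed ones. Put $\eta=\max_i\eta_i$ and $\eta_{\min}=\min_i\eta_i$. The constants $L,C_x,C_M$ refer to the oblivious sellers. Define
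$$K=\operatorname{diag}(k_i)\,G,\qquad k_i=\begin{cases}L/\sqrt{C_M}&\text{if $i$ is oblivious},\\ 1/(2|\beta_i|)&\text{if $i$ is informed}.\end{cases}$$

**Theorem 3.** *Suppose that $K$ has spectral radius less than $1$. Then for every $i$:*

1. *$\hat\theta_{n,i}\to\theta_i^*$ and $\tilde p_{n,i}\to p_i^*$ almost surely.*
2. *$\mathrm{RegLe}(T)$ is $O(\log T)$ if all sellers are oblivious, and $O(T^\eta\log T)$ otherwise. Also $\Delta_i^{\rm ex}(T)=\Theta(T^{1-\eta_{\min}})$.*
3. *Almost surely, $S_i=0$ if $i$ is informed, and $S_i=-|\beta_i|\nu_i^2/(\Pi_i^C-\Pi_i^{NE})$ if $i$ is oblivious.*

*In particular, $\Delta_i(T)$ is $\Theta(T)$ if some seller is oblivious and $o(T)$ otherwise. It is $O(\sqrt T\log T)$ if every $\eta_j=\frac12$.*

### Comparison with the three theorems of [WZ]

The first coordinate of $x_{n,i}$ is $1$, so $C_M\le1\le C_x$. Also, the spectral radius of $K$ is at most $\bar\gamma\max_ik_i$.

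* **All oblivious (their Theorem 5).** The spectral radius is at most $\rho\sqrt{C_M}/C_x\le\rho$. So the learning regret is $O(\log T)$ for every $\rho<1$.

* **All informed (their Theorem 6).** Here $K=B$, so our hypothesis always holds. They assume $1+\eta_{\min}>2\eta$, and their learning regret has an extra term $T^{1-\mu}\log^3T$ with a market-dependent $\mu>0$. Their $\sqrt T\log T$ bound also assumes $\lambda_{\max}(B+B^\top)<\frac32$. We remove both assumptions and the extra term.

* **Mixed (their Theorem 7).** Put $L'=\max\{L,L^{\rm in}\}$. Their two small-gain conditions imply $C_M>4C_x\bar\gamma L'$. Varying only the intercept near $\theta_i^*$ shows that $L^{\rm in}\ge1/(2|\beta_i|)$ for informed $i$. Thus every $k_i\le L'C_x/C_M$, and the spectral radius is below $\frac14$. We drop their assumption $\eta<\frac12$ and improve their bound $\tilde O(T^{1-\eta^*})$, in which $0<\eta^*<1-\eta$.

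Their strategy-game conclusion follows whenever the hypothesis holds for each composition. Becoming informed raises a seller's surplus capture from a negative value to $0$ and does not worsen the order of its regret.

### The informed estimator

Put $\sigma=(1-\eta)/2$. Let $\delta_n=n^{-1/2}$ if all sellers are oblivious, and $\delta_n=n^{-\sigma}\sqrt{1+\log n}$ otherwise.

**Lemma 4.** *For an informed seller, $\hat\theta_n-\theta^*=O_*(\delta_n)$.*

*Proof.* Let $x_m=(1,p_m)$, and let $b>0$ bound the shocks. Put $V_n=\sum_{m\le n}x_mx_m^\top$ and $M_n=\sum_{m\le n}x_m\varepsilon_{m,i}/b$. The normal equations read $V_n(\tilde\theta_n-\theta^*)=bM_n$.

*Noise.* We use the method of mixtures [PKL, APS]. Hoeffding's lemma gives $Ee^{t\varepsilon_{m,i}/b}\le e^{t^2/2}$. By successive conditioning, $E\exp(y^\top M_n-\frac12y^\top V_ny)\le1$ for every fixed $y$. Integrating over a standard Gaussian $y$ gives
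$$E\big[\det(I+V_n)^{-1/2}e^{Z_n/2}\big]\le1,\qquad Z_n=M_n^\top(I+V_n)^{-1}M_n .$$
Since $\det(I+V_n)\le(Cn)^{N+1}$, Markov's inequality gives $P(Z_n>(N+1)\log(Cn)+t)\le e^{-t/2}$. Thus $Z_n=O_*(1+\log n)$.

*Design.* Fix a unit vector $v=(v_0,v')$ and put $Y_m=(v^\top x_m)^2\in[0,C]$. For $n_0<m\le n$,
$$E_{m-1}Y_m=(v_0+v'\cdot\tilde p_m)^2+\sum_{j=1}^Nv_j^2\nu_{m,j}^2\ge cn^{-\eta},$$
because $1\le|v_0+v'\cdot\tilde p_m|+C|v'|$. Since $e^{-y}\le1-cy$ on $[0,C]$, it follows that $E_{m-1}e^{-Y_m}\le\exp(-cn^{-\eta})$.

Hence $E\exp(-v^\top V_nv)\le\exp(-3an^{1-\eta})$ for $n\ge2n_0$, with $a>0$ independent of $v$. By Markov's inequality,
$$P(v^\top V_nv\le2an^{1-\eta})\le\exp(-an^{1-\eta}).$$
The unit sphere has a $1/n$-net with $O(n^{N+1})$ points, and moving $v$ by $1/n$ changes $v^\top V_nv$ by $O(1)$. So for large $n$ we have $V_n\succeq an^{1-\eta}I\succeq I$, except on an event whose probability decays faster than every power of $n$.

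On the exceptional event, $|\hat\theta_n-\theta^*|\le\operatorname{diam}\Theta_i$. Off it, $I+V_n\preceq2V_n$, and so
$$an^{1-\eta}|\hat\theta_n-\theta^*|^2\le b^2M_n^\top V_n^{-1}M_n\le2b^2Z_n .$$
The lemma follows. ∎

### Proof of Theorem 3

By Lemma 4, the Lipschitz property and $\langle z\rangle_n=O_*(n^{-1/2})$, every informed seller satisfies
$$q_{n+1,i}=\langle(Bq)_i\rangle_n+O_*(\delta_n).\tag{8}$$
For oblivious sellers, (3)–(5) still hold, since they did not use how rivals choose their greedy prices.

**Step A: a polynomial rate.** For an oblivious seller, let $e=\tilde\theta_n-\theta^*$. Take the inner product of the first equality in (3) with $e$, and use $2(e^\top x_m)g_m\le(e^\top x_m)^2+g_m^2$. This gives $e^\top H_ne\le\langle g^2\rangle_n+2e^\top\langle xw\rangle_n$. By (4),
$$C_M|e|^2\le\langle g^2\rangle_n+2|e||\langle xw\rangle_n|+|e|^2|U_n|.$$
Multiply by $t^2$, with $t\le1$ and $t|e|\le D$ as in Step 2. We obtain
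$$C_M|\hat\theta_n-\theta^*|^2\le\langle g^2\rangle_n+O_*(n^{-1/2}).\tag{9}$$
Consequently every seller satisfies
$$q_{n+1,i}^2\le\langle(Kq)_i^2\rangle_n+O_*(\delta_n).\tag{10}$$
For oblivious sellers this follows from (9). For informed sellers it follows from (8), Jensen's inequality and the boundedness of $q$.

Let $v=\sum_{k\ge0}K^k\mathbf 1$. This vector is positive, and $Kv=v-\mathbf 1\le\kappa v$ for some $\kappa\in(0,1)$. Fix $r\ge1$ and put $u_n=\max_i\|q_{n,i}\|_{L^{2r}}^2/v_i^2$. Taking $L^r$ norms in (10) gives
$$u_{n+1}\le\kappa^2\langle u\rangle_n+C\delta_n.$$
By Lemma 2, $q_n=O_*(n^{-s})$ whenever $0<2s<\min\{\sigma,1-\kappa^2\}$. Together with (9) and Lemma 4, this proves Part 1. Part 3 follows from (7) and (2), as before.

**Step B: best response up to a quadratic error.** In the fluid limit, an oblivious seller best responds to the mean prices when cross-covariances vanish [BFW; WZ, Appendix A.1]. We prove a finite-time version.

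For an oblivious seller, put $\theta^\circ=\theta^*+(\langle g\rangle_n,0)$, so that $\phi(\theta^\circ)=p_i^*+\langle(Bq)_i\rangle_n$. The first column of $H_n$ is $\langle x\rangle_n=\langle\tilde x\rangle_n+O_*(n^{-1/2})$. Hence (3) gives
$$H_n(\tilde\theta_n-\theta^\circ)=\big(0,\ \langle q_ig\rangle_n-\langle q_i\rangle_n\langle g\rangle_n\big)^\top+O_*(n^{-1/2}).$$
Since (5) holds pathwise, it applies to the random point $\theta^\circ$ and yields
$$|\hat\theta_n-\pi\theta^\circ|\le C\langle|q|^2\rangle_n+O_*(n^{-1/2}).$$
The quantity $|\phi(\pi\theta^\circ)-\phi(\theta^\circ)|$ is bounded. It vanishes when $|\langle g\rangle_n|$ is below a fixed positive threshold, because $\theta^*$ is interior. It is therefore at most $C\langle g\rangle_n^2\le C\langle|q|^2\rangle_n$.

These bounds and (8) show that every seller satisfies
$$\big|q_{n+1,i}-\langle(Bq)_i\rangle_n\big|\le C\langle|q|^2\rangle_n+O_*(\delta_n).\tag{11}$$

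**Step C: doubling the exponent.** Suppose that $q_n=O_*(n^{-s})$ with $0<2s\le\sigma$. Then $\langle|q|^2\rangle_n=O_*(n^{-2s})$. For $u_n=\max_i\|q_{n,i}\|_{L^r}$, inequality (11) gives
$$u_{n+1}\le\|B\|_\infty\langle u\rangle_n+C(n^{-2s}+\delta_n).$$
Since $\|B\|_\infty<\frac12\le1-2s$, Lemma 2 applies. It gives $q_n=O_*(n^{-2s})$ if $2s<\sigma$, and $q_n=O_*(\delta_n)$ if $2s=\sigma$.

By Step A we may start from $s=2^{-k}\sigma$ for some large $k$. After $k$ doublings we have $q_n=O_*(\delta_n)$. Substituting $E|q_n|^2=O(\delta_n^2)$ and $\nu_{n,j}^2=c_jn^{-\eta_j}$ into (1) proves Part 2. ∎
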